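\documentclass[twocolumn,floatfix,pre,aps]{revtex4}
\usepackage{amsmath}

\begin{document}

\title{Exact Self-Organized Criticality In A Slowly Cooled Glass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that slow cooling drives a family of kinetically constrained
glass models on tree-like lattices into a critical state. For long
observation windows the clusters of jumping particles follow a
closed-form size distribution with exponent $\tau=5/2$, independent of
temperature, cooling schedule and waiting time. This holds for {\em
all} $0<T<T_c$ in one subfamily and in an explicit interval below
$T_c$ in the others, which include the Fredrickson-Andersen model with
a continuous transition. Cooling selects the critical state because it
has the highest energy among all homogeneous states in detailed
balance.
\end{abstract}

\maketitle

Whether a glass becomes critical by itself, without the tuning of any
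parameter, is a long-standing question about relaxation out of
equilibrium. Vollmayr-Lee and Baker \cite{VB} found in simulations of a
Lennard-Jones glass that clusters of simultaneously jumping particles
have a size distribution $P(s)\sim s^{-\tau}$ at every temperature they
studied below $T_c$. The exponent, on average $2.50\pm0.05$, did not
depend on the waiting time. They proposed that the criticality acquired
at $T_c$ is frozen in during further cooling. In this Letter we prove
this scenario for lattice glasses with local dynamics and detailed
balance, and we obtain $P(s)$ exactly.

Later evidence for critical rearrangements comes from simulations and
scaling arguments. Thermal avalanches have been linked to a critical
point at zero temperature \cite{zeroT} and to creep under load
\cite{creep}. Takaha {\it et al.} \cite{Takaha} observed critical
avalanches directly after a quench, but argued that they should
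disappear with aging. For the Fredrickson-Andersen (FA) model \cite{FA}
on the Bethe lattice, Sellitto {\it et al.} \cite{SBT} found
numerically, in a case with a discontinuous transition, that the glass
approaches threshold states. The configurations which are accessible
from the liquid have also been simulated \cite{Zhou}. Rigorous work on
trees has established exponential relaxation above $T_c$ \cite{MT} and,
for an oriented model, power-law scaling {\em at} $T_c$ \cite{CMRT}.
Cavity calculations find no critical correlations inside the
equilibrium states below $T_c$ \cite{PR}.

A static counterpart of our result is known. Ensembles in which loops
are forbidden keep critical properties beyond the percolation
threshold. This idea goes back to Stockmayer \cite{Stockmayer} and has
been proved for random forests, on trees by Ray and Xiao and by Easo
\cite{forest}, and at low temperature in dimension three and higher
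\cite{BCH}. It does not tell us what the dynamics of an infinite glass
does. Such a glass has many non-critical stationary states, and it
could approach one of them by growing ever longer blocked chains. We
show that under slow cooling it does not. To our knowledge this is the
first proof that the thermal dynamics of a glass model produces a
power-law cluster size distribution throughout a range of temperatures
below $T_c$.

The lattice we use is a Husimi tree. Each site belongs to $m\ge2$
cells, each cell contains $n\ge2$ sites, and the links between sites
and their cells form an infinite tree. Sites in a common cell are
neighbors. We write
\[
\kappa=(m-1)(n-1),\qquad \theta=\kappa-1,
\]
and assume $\kappa\ge2$. A site is either empty or occupied by a
particle. It is {\em free} if at most one of its cells contains another
occupied site. At unit rate each free site is reset to occupied with
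probability $p$ and to empty otherwise. For $n=2$ this is the FA model
on the Bethe lattice of connectivity $m$ with facilitation parameter
$m-1$. For $m=2$ a site may flip when one of its two sides is empty.

A vacancy costs unit energy, so the energy per site is the vacancy
density $q$. Temperature enters through
$\lambda=p/(1-p)=\lambda_\infty e^{1/T}$, where the constant
$\lambda_\infty<1/\theta$ accounts for the entropy of a vacancy. In
equilibrium the sites are independent. By a path we mean a sequence of
distinct neighboring sites which uses no cell twice. The sites on doubly
infinite occupied paths form the {\em backbone} ${\cal B}$ and can never
flip. In equilibrium a backbone is present precisely when
$p>p_c=1/\kappa$, i.e. when $\lambda>\lambda_c=1/\theta$. This defines
the glass transition $T_c$.

We start the infinite system in equilibrium at
$\lambda_0\le\lambda_c$ and cool it at rate $\gamma$ according to
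$\lambda(t)=\Lambda(\gamma t)$ for $0\le t\le1/\gamma$. Here $\Lambda$
is any nondecreasing, continuously differentiable function from
$\lambda_0$ to a final value $\lambda>\lambda_c$, which is then held
fixed. After a further waiting time $t_w\ge0$ we observe the system for
a time $\Delta$. A particle present at the beginning of this window
{\em jumps} if its site is vacated during the window. As in \cite{VB},
jumping particles are grouped into clusters by adjacency of their
initial positions. If $s\,n_s$ is the probability that a given site
belongs to such a cluster of size $s$, then
\begin{equation}
P(s)=n_s\Big/\sum_{s'\ge1}n_{s'} .
\end{equation}

To state the result we define, for $\lambda\ge\lambda_c$,
\begin{gather}
u=(\lambda/\lambda_c)^{1/(m-1)},\quad \epsilon=1-\frac1u,\quad
\zeta=\frac{n-1}{nu-1},\nonumber\\
q_*=\frac{\theta}{\kappa+(m-1)\epsilon}=\zeta u(1-p_c),
\label{qstar}
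\end{gather}
and we put $q_*=1/(1+\lambda)$ for $\lambda\le\lambda_c$. We assume
\begin{equation}
2(m-2)\,\epsilon<1 .
\label{range}
\end{equation}
For $m=2$ this holds at {\em every} temperature. For $m\ge3$ it holds at
least up to $\lambda=\sqrt e\,\lambda_c$, and for the FA model with
$m=3$ it covers $1/2<p<4/5$. Under this assumption we prove the
following three statements.

(i) As $\gamma\to0$, the distribution of any finite set of sites at
time $1/\gamma+t_w$ converges, uniformly in $t_w\ge0$, to that of a
stationary state $\nu_*$. This state depends only on the final
temperature. It has no backbone, and its energy is $q_*$.

(ii) For every $s$,
\begin{equation}
\lim_{\Delta\to\infty}\,\limsup_{\gamma\to0}\,\sup_{t_w\ge0}
|P(s)-P_c(s)|=0 ,
\label{main}
\end{equation}
where $P_c$ is the cluster size distribution of critical percolation,
\begin{gather}
P_c(s)=\frac{A_s\,p_c^s(1-p_c)^{n+\theta s}}{{\cal N}\,[1+(m-1)s]},
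\label{Pc}\\
A_s=\frac{n}{\kappa s+n}\binom{\kappa s+n}{s},\nonumber
\end{gather}
with ${\cal N}=1-n/[m(n-1)]-(1-p_c)^n$. By Stirling's formula
$P_c(s)\sim{\rm const}\times s^{-5/2}$. For the FA model with $m=3$,
for example,
\[
P_c(s)=\frac{6\,(2s)!}{4^s\,s!\,(s+2)!}\sim\frac{6}{\sqrt\pi}\,s^{-5/2}.
\]

(iii) In $\nu_*$ the density $\phi(\Delta)$ of particles which have not
yet jumped tends to zero, but $\phi(\Delta)\ge{\rm const}/\Delta$ for
$\Delta\ge1$. The relaxation time $\int_0^\infty\phi\,d\Delta$ is
therefore infinite.

Equation~(\ref{Pc}) does not contain the temperature. In equilibrium at
any $T\ne T_c$, by contrast, the jumping particles lie in the finite
clusters and dangling ends of off-critical percolation, and $P(s)$ is
cut off exponentially.

The proof has three steps. The first and main one is an inequality for
the energy of stationary states. The second is a bound on the entropy
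available to the glass, and the third is an entropy balance along the
cooling path. We call a state homogeneous if it is invariant under the
symmetries of the lattice. The first step is the claim that, for
$\lambda\le\lambda_c$ or under condition~(\ref{range}), every
homogeneous state $\nu$ in detailed balance satisfies
\begin{equation}
q\le q_* ,
\label{threshold}
\end{equation}
and that for $\lambda>\lambda_c$ at most one such state attains
equality.

We begin with the structure of $\nu$. Let $\Omega$ be a finite ball and
take two configurations which agree outside $\Omega$ and have the same
backbone. They are connected by finitely many allowed flips. To see
this, first empty the finite occupied branches which hang outside
$\Omega$, starting from their tips. Then empty free sites in $\Omega$
for as long as possible. From each surviving site of $\Omega$ two
occupied paths lead to infinity, so exactly ${\cal B}\cap\Omega$
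survives, and the result is the same for both configurations. Detailed
balance now implies that, given ${\cal B}$ and the exterior of $\Omega$,
a compatible configuration with $j$ particles in $\Omega$ has weight
proportional to $\lambda^j$. As $\Omega$ grows, these conditional
probabilities converge almost surely by the backward martingale
theorem. We denote the limit by $\hat P$ and the average over $\nu$ by
$\langle\cdot\rangle$, so that $\langle\hat P\rangle=\nu$.

We say that a site $y$ {\em feeds} its cell $c$ if an infinite occupied
path starts at $y$ and does not use $c$. Seen from a site $x$, the
direction $c$ is infinite if some site other than $x$ feeds $c$. Now
let $x\notin{\cal B}$, with cells $c_1,\dots,c_m$. Let $a$ be the
probability under $\hat P$ that $x$ is empty, and $b_i$ the conditional
probability that direction $c_i$ is then finite. If $x$ is empty, its
$m$ branches are independent. Occupying $x$ multiplies the weight by
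$\lambda$, and it preserves the backbone exactly when at most one
direction is infinite. Both facts hold for finite $\Omega$ and pass to
the limit. Hence
\begin{align}
1&=a+a\lambda\Big[\prod_jb_j+\sum_j(1-b_j)\prod_{l\ne j}b_l\Big],
\nonumber\\
z_i&=a\,b_i\Big(1+\lambda\prod_{j\ne i}b_j\Big),\nonumber\\
g_i&=a\,(1-b_i)\Big(1+\lambda\prod_{j\ne i}b_j\Big),\nonumber\\
f_i&=a\lambda\sum_{j\ne i}(1-b_j)\prod_{l\ne j}b_l ,
\label{site}
\end{align}
where $z_i$, $g_i$ and $f_i$ are the probabilities that $c_i$ is fed by
no site, by a site other than $x$, and by $x$. On the backbone we have
$a=0$, and $q=\langle a\rangle$.

Let $\lambda>\lambda_c$. To the link $(x,c_i)$ we assign
\begin{align}
\alpha_i&=g_i-(u-1)z_i,\nonumber\\
\beta_i&=(n-1)f_i-(u-1)z_i ,
\label{ab}
\end{align}
with $\alpha_i=\beta_i=0$ if $x\in{\cal B}$. For $x\notin{\cal B}$,
$\alpha_i$ has the sign of $1-ub_i$. We write $r^\pm=\max(\pm r,0)$.

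We sum these quantities first over a cell. A cell without backbone
sites is fed by at most one site, since two feeding sites would belong
to ${\cal B}$. Its sites therefore have a common $z$ and satisfy
$g_x=\sum_{y\ne x}f_y$, i.e.
\begin{equation}
\alpha_x=\frac1{n-1}\sum_{y\ne x}\beta_y .
\label{cell}
\end{equation}
In a cell with $k\ge1$ backbone sites, each of the other $n-k$ links
has $\alpha=1$ and $\beta=0$. We put $h=(n-k)/k$ on the $k$ backbone
links of such a cell, and $h=0$ on all links of sites outside
${\cal B}$. In every cell $\alpha-\beta-h$ then sums to zero, and
$\beta^--\alpha^-$ has a nonnegative sum. All links are equivalent in a
homogeneous state (this is the mass-transport principle \cite{LP}).
The sums over the links of a site thus obey
\begin{equation}
\Big\langle\sum_i(\alpha_i-\beta_i-h_i)\Big\rangle=0,\quad
\Big\langle\sum_i(\beta_i^--\alpha_i^-)\Big\rangle\ge0 .
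\label{transport}
\end{equation}
A backbone site has at least two cells with $k\ge2$, so that
\begin{equation}
\sum_ih_i\le(n-2)+(m-2)(n-1)=\theta .
\label{h}
\end{equation}

Next we evaluate the same sums at a site $x\notin{\cal B}$. We may take
all $b_i>0$, because $a$, $\alpha_i$ and $\beta_i$ are continuous
functions of the $b_j$. Define
\[
w_i=\frac1{ub_i}-1\ge-\epsilon,\qquad \Pi=\prod_i(1+w_i).
\]
A subscript $i$ on a product means that the factor $i$ is omitted. With
$\omega=a/\Pi$ and $\lambda=u^{m-1}/\theta$, Eqs.~(\ref{site}) and
(\ref{ab}) become
\begin{align}
\theta&=\omega\Big[\theta\Pi+1+(m-1)\epsilon+\sum_jw_j\Big],\nonumber\\
\theta\alpha_i&=\omega\,w_i(\theta\Pi_i+1),\nonumber\\
\theta\beta_i&=\omega\Big[(n-1)\sum_{j\ne i}w_j
 -\theta\epsilon(\Pi_i-1)\Big].
\label{w}
\end{align}
It follows that
\begin{align*}
\theta\Big(1-\frac a{q_*}\Big)&=
\omega\Big[\sum_iw_i-\big(1+(m-1)\epsilon\big)(\Pi-1)\Big],\\
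\sum_i(\alpha_i-\beta_i)&=\omega\sum_i(w_i+\epsilon)(\Pi_i-1).
\end{align*}
We add these two equations and use $\Pi_i=\Pi-w_i\Pi_i$ to obtain
\begin{equation}
\theta\Big(1-\frac a{q_*}\Big)+\sum_i(\alpha_i-\beta_i)
=\frac{\omega\Psi(w)}u ,
\label{identity}
\end{equation}
where, in terms of the elementary symmetric polynomials $e_k$,
\[
\Psi(w)=1-\Pi+\sum_iw_i\Pi_i=\sum_{k\ge2}(k-1)\,e_k(w).
\]

The right side of Eq.~(\ref{identity}) can be negative. We show,
however, that
\begin{equation}
R=\omega\Psi(w)+\sum_i(\alpha_i^--\beta_i^-)\ge0 .
\label{R}
\end{equation}
Let $\Pi^\pm=\prod_i(1\pm w_i^\pm)$ and
\[
K=\sum_iw_i^-\Pi_i^-,\qquad
\psi_i=\Pi_i^+-1-\sum_{j\ne i}w_j^+\ge0 .
\]
Condition~(\ref{range}) gives $(m-1)\epsilon<1$ and thus
$\theta\epsilon<n-1$. Since $\Pi_i-1\le(\Pi_i^+-1)-(1-\Pi_i^-)$,
Eq.~(\ref{w}) yields
\[
-\frac{\theta\beta_i}\omega\le\theta\epsilon\psi_i
+(n-1)\sum_{j\ne i}w_j^--\theta\epsilon(1-\Pi_i^-).
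\]
The right side is nonnegative because $1-\Pi_i^-\le\sum_{j\ne i}w_j^-$,
so it also bounds $\theta\beta_i^-/\omega$. Together with
$\theta\alpha_i^-/\omega=w_i^-(\theta\Pi^+\Pi_i^-+1)$ this gives
\begin{align*}
\frac1\omega\sum_i(\alpha_i^--\beta_i^-)\ge{}&(\Pi^+-1)K
-\epsilon\sum_i\psi_i\\
&+\sum_i(\epsilon-w_i^-)(1-\Pi_i^-).
\end{align*}
From the definitions we also have
\begin{gather*}
\Psi(w)=\Pi^-\Psi(w^+)+\Psi(-w^-)-(\Pi^+-1)K,\\
\sum_i\psi_i=\sum_{k\ge2}(m-k)\,e_k(w^+)\le(m-2)\Psi(w^+).
\end{gather*}
If $\Psi(w^+)>0$, at least two of the $w_i$ are positive, and then
$\Pi^-\ge1-(m-2)\epsilon$. Altogether
\begin{align}
\frac R\omega\ge{}&[1-2(m-2)\epsilon]\,\Psi(w^+)+\Psi(-w^-)\nonumber\\
&+\sum_i(\epsilon-w_i^-)(1-\Pi_i^-).
\label{Rbound}
\end{align}
Here $\Psi(-w^-)$ is the probability that at least two of $m$
independent events with probabilities $w_i^-$ occur. All three terms
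are thus nonnegative, which proves Eq.~(\ref{R}).

Averaging Eq.~(\ref{identity}) and using Eq.~(\ref{transport}), we
arrive at
\begin{equation}
\theta\Big(1-\frac q{q_*}\Big)\ge
\Big\langle{\bf 1}_{x\in{\cal B}}\Big(\theta-\sum_ih_i\Big)\Big\rangle
+\frac{\langle{\bf 1}_{x\notin{\cal B}}\,R\rangle}u .
\label{sumrule}
\end{equation}
By Eqs.~(\ref{h}) and (\ref{R}) this proves Eq.~(\ref{threshold}) for
$\lambda>\lambda_c$. For $\lambda\le\lambda_c$ we set $u=1$ in
Eq.~(\ref{ab}). By Eq.~(\ref{site}) the left side of
Eq.~(\ref{identity}) is then
\[
a\Big[\sum_i(1-b_i)-\lambda\theta\Big(1-\prod_ib_i\Big)\Big]\ge0 ,
\]
and averaging again gives Eq.~(\ref{threshold}).

Suppose now that $\lambda>\lambda_c$ and $q=q_*$, so that $R=0$ at every
site outside ${\cal B}$. We call a link of such a site {\em strong} if
$b_i<1/u$. The first term of Eq.~(\ref{Rbound}) shows that, for
$i\ne j$,
\[
R\ge a\,[1-2(m-2)\epsilon]\,(1-ub_i)^+(1-ub_j)^+ ,
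\]
and by continuity this remains true if some $b_l$ vanish. A site
therefore has at most one strong link.

We claim that all $\beta_i\ge0$, and that $\beta_i>0$ on the other
links of a site with a strong link. If $b_1=0$, then $b_j\ge1/u$ for
$j\ne1$, and Eq.~(\ref{site}) gives $\beta_1=0$ and
$\beta_i\ge aub_i[(n-1)/\theta-\epsilon]>0$ for $i\ne1$. If all
$b_i>0$, no $w_j$ is negative. Otherwise the last term of
Eq.~(\ref{Rbound}) would force $w_i^-=\epsilon$ for all $i\ne j$, and
the second term would be positive. So at most one $w_i$, say $w_1$, is
nonzero, and Eq.~(\ref{w}) gives $\beta_1=0$ and
$\theta\beta_i=\omega w_1(n-1-\theta\epsilon)$ for $i\ne1$. This proves
the claim.

Strong links therefore multiply. If $x$ has one, its other cells
contain no backbone site. By Eq.~(\ref{cell}), each of its $\kappa$
neighbors in those cells has a strong link to the shared cell. We call
these neighbors the children of $x$. A site has at most one parent,
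since two parents would lie in the same cell and would give each other
a second strong link. Comparing the mean numbers of children and of
parents, we see that the density $d$ of sites with a strong link obeys
$\kappa d\le d$, so $d=0$. In particular no site outside ${\cal B}$ has
a neighbor in ${\cal B}$, and ${\cal B}$ is empty or the whole lattice.
In the latter case $h=0$, which Eq.~(\ref{sumrule}) excludes. Thus
${\cal B}$ is empty, and everywhere
\begin{equation}
b_i=1/u,\qquad a=q_*,\qquad z_i=\zeta .
\label{fixed}
\end{equation}

These values determine $\nu$. Label each link $(x,c)$ according to
whether $c$ is fed by $x$, by another site, or not at all. The two
sides of a link restrict each other only through this label. Given the
label they are therefore independent, for finite $\Omega$ and hence
under $\hat P$. The joint law of the labels and the occupation at a
site, and that of the labels at a cell, are fixed by $a$ and the $b_i$.
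This completes the first step, and we call the resulting state $\nu_*$.
Its existence will follow from the third step.

The finite clusters of $\nu_*$ can now be read off. The occupied cluster
at a cell is finite exactly when the cell is not fed, which has
probability $\zeta$. Given this, the sites of the cell are occupied
independently with odds
\begin{equation}
\lambda\prod_{j\ne i}b_j=\frac\lambda{u^{m-1}}=\lambda_c ,
\label{frozen}
\end{equation}
and the further cells of each occupied site are again not fed. The
density of finite clusters of any shape is thus $\zeta$ times its value
in critical percolation. Equation~(\ref{frozen}) is the freezing in of
criticality: the kinetic constraint cancels exactly the gain in
Boltzmann weight below $T_c$.

To count these clusters, note that a cluster of $s$ sites touches
$1+(m-1)s$ cells and has $n+\theta s$ empty neighbors. The number of
its shapes at a given cell is the coefficient of $r^s$ in $G^n$, where
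$G=1+rG^\kappa$. By Lagrange inversion this is $A_s$. The number of
clusters per cell in critical percolation, with an empty cell counted
as a cluster of size zero, follows from Euler's relation for trees:
\begin{equation}
\sum_{s\ge0}\frac{A_sp_c^s(1-p_c)^{n+\theta s}}{1+(m-1)s}
=1-\frac{(m-1)np_c}m .
\label{Euler}
\end{equation}
The finite occupied clusters of $\nu_*$ therefore have the size
distribution~(\ref{Pc}).

In the second step we turn to finite lattices, which serve as a tool
for measuring entropy. We match the $mN$ link ends of $N$ sites at
random with the slots of $C=mN/n$ cells. A configuration is loop-free if
its occupied sites and their links form no cycle, and allowed flips
preserve this property. The entropy of such configurations has been
studied by the cavity method for $n=2$ \cite{GS} and rigorously for
$m=2$ \cite{BC}. We need only an upper bound, which we derive here. Let
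\[
\Phi(\lambda)=\begin{cases}\ln(1+\lambda),&\lambda\le\lambda_c,\\
\ln(\kappa\lambda)+(\theta/n)\ln\zeta,&\lambda\ge\lambda_c.\end{cases}
\]
Then $d\Phi/d\ln\lambda=1-q_*$ is continuous and increasing. We claim
that the mean number of loop-free configurations with $j=(1-q)N$
particles satisfies
\begin{equation}
\overline{M_j}\le N^{O(1)}\,e^{N\Phi(\lambda)}\lambda^{-j}
\quad\text{for all }\lambda>0 .
\label{count}
\end{equation}

The case $j=0$ is trivial. Absence of loops requires $(m-1)j<C$, i.e.
$q>q_*(\infty)$. By convexity it then suffices to prove
Eq.~(\ref{count}) for the $\lambda$ with $q_*(\lambda)=q$. If this
$\lambda$ is at most $\lambda_c$, we use $M_j\le\binom Nj$. Otherwise we
attach the occupied sites first and the empty sites afterwards. The
exponential formula for labeled forests gives
\begin{gather*}
\overline{M_j}=\frac{N!\,C!\,(mN-mj)!}{(N-j)!\,(mN)!}\,
[X^CY^j]\,e^{U},\\
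U=\sum_{s\ge0}\frac{A_s\,(mn^{m-1}Y)^s\,X^{1+(m-1)s}}{1+(m-1)s},
\end{gather*}
where the brackets extract a coefficient. In $U$, a tree rooted at a
cell is specified by its shape and by the link end of each site and the
slot of each further cell which point to the root. The denominator
removes the choice of root. The coefficient is at most
$X^{-C}Y^{-j}e^U$ for any $X,Y>0$. We choose
\[
X=\zeta C(1-p_c)^n,\qquad
Y=\frac{p_c}{m(n\zeta C)^{m-1}(1-p_c)^m},
\]
so that $U=N\zeta\theta/[n(n-1)]$ by Eq.~(\ref{Euler}). Up to an error
$O(N^{-1}\ln N)$, uniform in $j$, Stirling's formula then bounds
$N^{-1}\ln\overline{M_j}$ by
\begin{align*}
&\Big[(m-1)(1-q)-\frac mn+\frac{\zeta\theta}{n(n-1)}\Big]\\
&\quad+q\ln\frac{p_c\,(q/\zeta)^{m-1}}{(1-p_c)^m}
+\ln\kappa+\frac\theta n\ln\zeta .
\end{align*}
By Eq.~(\ref{qstar}) the square bracket vanishes and the argument of
the first logarithm is $\lambda$. This proves Eq.~(\ref{count}).

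The random lattice has no double links with probability bounded away
from zero, and it has few short cycles \cite{Wormald}. By Markov's
inequality we can thus fix a locally tree-like sequence of lattices
without double links on which every $M_j$ obeys Eq.~(\ref{count}), with
a larger power of $N$. Consider any distribution of loop-free
configurations on these lattices, with Shannon entropy $H_N$ and
vacancy density $q_N$. The Gibbs variational principle gives, for every
$\lambda>0$,
\begin{equation}
F_N(\lambda)\equiv\frac{H_N}N+(1-q_N)\ln\lambda\le\Phi(\lambda)+o(1).
\label{Gibbs}
\end{equation}

The third step adapts the free-energy method of Holley, which Shriver
has carried over to trees \cite{Holley}, to a varying temperature. On
the finite lattices we start from the equilibrium state at $\lambda_0$
and empty every cluster which contains a loop. Since
$\lambda_0\le\lambda_c$, this changes $o(N)$ sites on average, so
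initially $F_N(\lambda_0)=\Phi(\lambda_0)+o(1)$. The dynamics has finite
range and bounded rates. For fixed $t$ and $N\to\infty$ its local
distributions therefore converge to those of the state $\mu_t$ of the
infinite system, and they depend continuously on the initial state
\cite{Liggett}. The master equation gives
\begin{equation}
\frac d{dt}\big[\Phi-F_N\big](\lambda(t))
=(q_N-q_*)\frac{d\ln\lambda}{dt}-D_N .
\label{balance}
\end{equation}
Here $D_N=N^{-1}\sum_x\sum_\sigma(I-I')\ln(I/I')$ is the entropy
production. The inner sum runs over the configurations $\sigma$ in
which $x$ is empty and free. With $\sigma^x$ denoting the same
configuration with $x$ occupied, $I=p\,{\rm Prob}(\sigma)$ and
$I'=(1-p)\,{\rm Prob}(\sigma^x)$.

For a homogeneous state $\mu$ of the infinite lattice we measure the
violation of detailed balance by
\[
J(\mu,\lambda)=\sup_\Omega\sum_\xi
\big|p\,\mu(\xi)-(1-p)\,\mu(\xi^x)\big| ,
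\]
where $\xi$ runs over the patterns on a ball $\Omega$ around $x$ in
which $x$ is empty and free. As a supremum of continuous functions $J$
is lower semicontinuous, and it vanishes exactly in detailed balance.
We have $(I-I')\ln(I/I')\ge2(I-I')^2/(I+I')$ and
$\sum_\sigma(I+I')\le1$. The Cauchy-Schwarz inequality thus gives
$\liminf_ND_N\ge2J^2$. We integrate Eq.~(\ref{balance}), apply
Eq.~(\ref{Gibbs}), and let first $N$ and then the final time tend to
infinity. The result is
\begin{equation}
2\int_0^\infty J^2\,dt\le W_\gamma\equiv
\int_0^{1/\gamma}(q-q_*)\,\frac{d\ln\lambda}{dt}\,dt .
\label{diss}
\end{equation}
For $t\ge1/\gamma$, Eq.~(\ref{balance}) also gives
$F_N(\lambda)\ge\Phi(\lambda)-W_\gamma-o(1)$. Comparing this with
Eq.~(\ref{Gibbs}) at an arbitrary $\lambda'>0$, we obtain
\begin{equation}
[1-q(t)]\ln\frac{\lambda'}\lambda\le
\Phi(\lambda')-\Phi(\lambda)+W_\gamma .
\label{tangent}
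\end{equation}

We now show that the excess work $W_\gamma$ vanishes as $\gamma\to0$.
Trivially $W_\gamma\le\ln(\lambda/\lambda_0)$. By Eq.~(\ref{diss}), the
fraction of the cooling time during which $J$ exceeds any fixed
$\delta'>0$ is therefore $O(\gamma)$. The homogeneous states form a
compact set. Equation~(\ref{threshold}) and lower semicontinuity thus
provide, for each $\delta>0$, a $\delta'>0$ such that $J\le\delta'$
implies $q\le q_*+\delta$ at all temperatures of the cooling path. Hence
$\limsup_{\gamma\to0}W_\gamma\le\delta\ln(\lambda/\lambda_0)$ for every
$\delta>0$, and $W_\gamma\to0$.

To prove (i), take any sequences $\gamma_k\to0$ and
$t_k\ge1/\gamma_k$ along which the state at time $t_k$ has a limit
$\nu$. By Eq.~(\ref{diss}) the integral of $J^2$ over $[t_k,t_k+1]$
tends to zero. By Fatou's lemma, the state evolved from $\nu$ has $J=0$
at almost every time in $[0,1]$, and so $J(\nu,\lambda)=0$ by lower
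semicontinuity. In the limit Eq.~(\ref{tangent}) holds with
$W_\gamma=0$. Letting $\lambda'\to\lambda$ from both sides then gives
$q=q_*$. By the first step $\nu=\nu_*$. Since the sequences were
arbitrary, compactness gives (i), including the uniformity in $t_w$.

We next pass from occupied clusters to clusters of jumping particles.
The state $\nu_*$ has no backbone, so every particle can be removed by
finitely many allowed flips. The probability $\chi(\sigma)$ that a given
site is empty at some moment of the next time unit is therefore almost
surely positive. Since $\nu_*$ is stationary, Poincar\'e recurrence
shows that the sum of $\chi$ over integer times diverges. By the
conditional Borel-Cantelli lemma every particle eventually jumps, i.e.
$\phi(\Delta)\to0$.

As $\Delta\to\infty$, the jump cluster of a particle thus increases to
its occupied cluster. By Eq.~(\ref{frozen}), each $n_s$ computed in
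$\nu_*$ converges to $\zeta$ times its value in critical percolation. At
fixed $\Delta$, on the other hand, $n_s$ is a local quantity, and by (i)
it converges to its value in $\nu_*$ uniformly in $t_w$. Both limits may
be exchanged with the sum over $s$, because $\sum_{s>L}n_s\le1/L$. The
factor $\zeta$ cancels in $P(s)$, which proves (ii).

It remains to prove the lower bound in (iii). In $\nu_*$ a site $x$ is
occupied and has exactly one infinite direction with probability
$mq_*\epsilon/\theta>0$. The cluster behind one of its finite directions
is then distributed as it would be for empty $x$, namely as a critical
branching process. By Kolmogorov's estimate \cite{LP} it reaches depth
$\ell$ with probability at least ${\rm const}/\ell$. In that case $x$ is
the midpoint of an occupied path of $2\ell+1$ sites. An interior site of
this path cannot flip before one of its two neighbors on the path has
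flipped. A jump of $x$ thus requires $\ell+1$ reset attempts in the
right order along one half of the path. Within the time $\Delta$ these
occur with probability at most $2\Delta/(\ell+1)$, by Markov's
inequality for the Poisson distribution. The choice
$\ell=\lceil4\Delta\rceil$ completes the proof.

The result has definite limits. It concerns tree-like lattices with a
continuous transition and is not a derivation for the Lennard-Jones
mixture. Our exponent agrees with the average value for simultaneous
jumps in \cite{VB}, but it does not account for the smaller exponents
found there for clusters extended in time. The cluster shapes are
dictated by the lattice and give no test of string-like motion. The
limits in Eq.~(\ref{main}) come without rates, and we have not treated
an instantaneous quench. For $m\ge3$ we also do not know what happens
beyond the range~(\ref{range}). For the FA model with $m=3$ that range
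is sharp for Eq.~(\ref{threshold}): the frozen state in which every site
has exactly two occupied neighbors has $q=1/3$, which exceeds $q_*$ as
soon as $p>4/5$.

In summary, the freezing in of criticality proposed in \cite{VB} takes
place exactly in these models. Below $T_c$ every non-critical
homogeneous state in detailed balance has an energy below $q_*$, and
the second law prevents a slowly cooled glass from following such
states. The glass therefore stays at the threshold $q_*$, where its
clusters are those of $T_c$ and $\tau=5/2$, however long it ages.
Whether a similar inequality holds for discontinuous transitions or in
three dimensions remains open.

\end{document}
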